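\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\hat A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Grim hyperplanes and convexity of translating solitons]
{Uniqueness of grim hyperplanes and a sharp growth threshold for convexity of translating solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a complete, immersed, nonplanar, mean convex translating soliton in
$\R^{n+1}$, $n\ge2$, and let $\sigma$ be the lower exponential growth rate of its weighted
total extrinsic curvature. We prove that $\sigma<1$ if and only if $\Sigma$ is a convex graph
over a slab, and that the slab then has width $\pi/\sqrt{1-\sigma^2}$. In particular,
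subexponential growth characterizes the grim hyperplane in every dimension. The threshold is
sharp: for every $n\ge3$ we construct a complete translating graph in $\R^{n+1}$ with
$\sigma=1$ which is mean convex but not convex.
\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces of $\R^{n+1}$ moves by mean curvature flow if its normal velocity is
the mean curvature vector. Solutions which move by translation appear as blow-up limits at
type-II singularities \cite{HS}, and one would like to recognize the basic examples among them.

In this paper a {\it translating soliton} is a complete, connected, two-sided immersed
hypersurface $\Sigma^n\subset\R^{n+1}$, $n\ge2$, with
\[
H=-\langle\nu,w\rangle,\qquad w=(0,\dots,0,1).
\]
Here $\nu$ is the unit normal, $A=d\nu$ and $H=\tr A$. We call $\Sigma$ {\it mean convex} if
$H\ge0$ and {\it convex} if $A\ge0$. Write $z=x_{n+1}$ and $f=-z$. Then $\Sigma$ is
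$f$-minimal, and its stability operator is
\[
L_f=\Delta_f+|A|^2,\qquad \Delta_f=\Delta+\langle\nabla z,\nabla\,\cdot\,\rangle .
\]

The simplest nonplanar example is the {\it grim hyperplane}, the graph of $-\log\cos x_1$ over
the slab $|x_1|<\pi/2$, taken up to translations and rotations fixing $w$. It is the member
$a=0$ of the family of {\it tilted grim hyperplanes}
\begin{equation}\label{tilted}
z=-(1+a^2)\log\cos\frac{x_1}{\sqrt{1+a^2}}+ax_2,\qquad a\ge0 .
\end{equation}
Many other convex solitons over slabs are known \cite{Wang,BLT1,HIMW}, as are entire ones such
as the bowl soliton.

Let $B_R$ be the geodesic ball of radius $R$ about a fixed point of $\Sigma$, and put
\[
E(R)=\int_{B_R}|A|^2e^{-f}.
\]
Tasayco and Zhou \cite{TZ} proved that for $n=2,3$ a nonplanar mean convex translating soliton
is a grim hyperplane if and only if $E(R)\le CR^2$ for large $R$. Related results for stable
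solitons are due to Impera and Rimoldi \cite{IR}, when $E$ is bounded, and to Guang
\cite{Guang}, when $E(R)\le CR^\alpha$ with $\alpha<2$. These arguments rest on a Liouville
property which needs essentially quadratic growth. The grim hyperplane itself has
$E(R)\sim c_nR^{n-1}$ \cite[Proposition 1]{TZ}, so they cannot characterize it for $n\ge4$.

We show that the relevant scale is exponential. If $\Sigma$ is not a hyperplane, define
\[
\sigma=\liminf_{R\to\infty}\frac{\log E(R)}{R}\in[0,\infty].
\]
This number does not depend on the center of the balls.

\begin{theorem}\label{thm1}
Let $\Sigma^n\subset\R^{n+1}$, $n\ge2$, be a mean convex translating soliton which is not a
hyperplane. Then $\sigma<1$ if and only if $\Sigma$ is the graph of a convex function whose
domain is a slab. In that case $R^{-1}\log E(R)$ converges to $\sigma$, and the width of the
slab is
\[
\frac{\pi}{\sqrt{1-\sigma^2}} .
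\]
In particular, $\Sigma$ is a grim hyperplane if and only if $\sigma=0$.
\end{theorem}

No embeddedness, properness, curvature bound or volume bound is assumed. The last assertion
extends the theorem of Tasayco and Zhou to all dimensions and replaces quadratic growth by
subexponential growth along a sequence of radii. No exponential bound would suffice, because the
solitons \eqref{tilted} have $\sigma=a/\sqrt{1+a^2}$, which takes every value in $[0,1)$.
Entire convex solitons have $\sigma=1$ (Proposition \ref{prop1}).

The main point of Theorem \ref{thm1} is that $\sigma<1$ forces convexity. For $n=2$ every mean
convex translating soliton is convex, by Spruck and Xiao \cite{SX}, and the convex ones are
classified \cite{Wang,HIMW}. In higher dimensions Spruck and Sun \cite{SS} obtained convexity
under a two-convexity hypothesis, while D\'avila, del Pino and Wei \cite{DPW} recently constructed
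nonconvex entire translating graphs for $n\ge8$. Our second result shows that, once entire
graphs are not required, convexity fails for every $n\ge3$, and that it fails exactly at the
threshold of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
For every $n\ge3$ there is a properly embedded translating soliton in $\R^{n+1}$ which is a
graph, has $H>0$, is not convex, and satisfies $R^{-1}\log E(R)\to1$. For $n\ge4$ it can be
chosen to lie in a slab.
\end{theorem}

Thus the theorem of Spruck and Xiao does not extend to $\R^4$. We know of no earlier nonconvex
example with $H>0$ for $3\le n\le7$. Our examples lie over the exterior of a catenoid. They were
suggested by the mean convex eternal flows out of catenoids found by Mramor and Payne \cite{MP},
which are not solitons.

As in \cite{IR,MSS,TZ}, the proof of Theorem \ref{thm1} compares $A$ with the Jacobi field $H$.
In place of a Liouville theorem we prove a spectral gap, arbitrarily close to $1/4$, on the
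region where $A/H$ is very large or nearly as far from convex as possible. An argument of Brooks
\cite{Brooks} turns this gap into exponential growth.

\section{Total weighted extrinsic curvature of convex solitons}

In this section we compute the growth rate of $E$ on every convex soliton. We first record some
standard identities (see \cite{MSS,Guang}). Put $T=\nabla z=w+H\nu$, so that $|T|^2+H^2=1$. On
any translating soliton,
\begin{gather}
\nabla T=HA,\qquad \nabla H=-A(T),\qquad \dv(e^zT)=e^z,\label{first}\\
L_fA=0,\qquad L_fH=0,\qquad L_f\nu_i=0,\label{second}
\end{gather}
where $\nu_i$ are the components of $\nu$. For a function $u$ on a domain of $\R^n$ write
\[
W=\sqrt{1+|Du|^2},\qquad g^{ij}=\delta_{ij}-\frac{u_iu_j}{W^2},\qquad Qu=g^{ij}u_{ij}.
\]
The graph of $u$, with $\nu=(Du,-1)/W$, solves the soliton equation if and only if $Qu=1$, that
is, $\dv(Du/W)=1/W$. In that case $H=1/W$.

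Suppose now that $A\ge0$ and $H>0$. Then $|A|\le H\le1$ and $|\nabla\log H|\le1$. We use two
known facts.

\smallskip
(F1) {\it $\Sigma$ is the graph of a convex function $u$ on a convex open set $\Omega$, and
$u\to+\infty$ at $\partial\Omega$.} Indeed, a complete hypersurface with nonnegative sectional
curvature which is not flat is embedded and bounds a convex body \cite{Sack}. A complete flat
hypersurface is a cylinder over a plane curve \cite{HN}, and here that curve is a grim reaper.
In both cases $H>0$ makes $\Sigma$ a graph.

\smallskip
(F2) (Wang \cite[(1.5) and Corollaries 2.1, 2.2]{Wang}.) {\it Either $\Omega=\R^n$ and
$u\le C(1+|x|^2)$, or $\Omega$ lies between two parallel hyperplanes.} In the second case
$\Omega$ is a full slab. Indeed, as $|A|\le1$, the translates $\Sigma-tw$ converge smoothly as
$t\to\infty$ to $\partial\Omega\times\R$, which is convex and has $H=0$, hence is a union of
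hyperplanes.

\smallskip
In the slab case we write $x=(x_1,y)$ with $y\in\R^{n-1}$.

\begin{prop}\label{prop1}
Let $\Sigma$ be a convex translating soliton with $H>0$.
\begin{enumerate}
\item[(i)] If $\Omega=\R^n$, then $R^{-1}\log E(R)\to1$.
\item[(ii)] If $\Omega=(-d,d)\times\R^{n-1}$, then $a=\sup|D_yu|$ is finite,
$2d=\pi\sqrt{1+a^2}$, and $R^{-1}\log E(R)\to a/\sqrt{1+a^2}$.
\end{enumerate}
\end{prop}

The relation between width and slope in (ii) is due to Spruck and Xiao \cite{SX} for $n=2$; see
\cite{BLT1,BLT2} for results of this kind in higher dimensions. We include a short proof.

\medskip
\noindent{\bf Proof of Proposition \ref{prop1}.}
We may assume that $u(0)=0$ and that the balls are centered at the origin.

{\it Step 1: the width of the slab.} For $c,\gamma>0$ let
\[
G(s)=-\frac{c^2}{\gamma}\log\cos\frac{\gamma s}{c},\qquad |s|<\frac{\pi c}{2\gamma},
\]
so that $G''=\gamma(c^2+G'^2)/c^2$. At a point where $u_1=G'(x_1)$ we have
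\begin{equation}\label{touch}
g^{11}G''=\gamma\,\frac{1+|D_yu|^2}{1+|D_yu|^2+G'^2}\cdot\frac{c^2+G'^2}{c^2}.
\end{equation}

Let $p$ be a value of $D_yu$ and $c=\sqrt{1+|p|^2}$. Suppose that $2d<\pi c$, and choose
$\gamma>1$ with $2d\gamma<\pi c$. Then $G$ is smooth on $[-d,d]$, and $u-p\cdot y$ is bounded
below by convexity. Hence $u-p\cdot y-G(x_1)+\eps\sqrt{1+|y|^2}$ attains a minimum in $\Omega$.
There $u_1=G'$, $|D_yu-p|\le\eps$ and $1=Qu\ge g^{11}G''-n\eps$. Letting $\eps\to0$ in
\eqref{touch} gives $1\ge\gamma$, a contradiction. So $a<\infty$ and $2d\ge\pi\sqrt{1+a^2}$.

Now let $c=\sqrt{1+a^2}$. Suppose that $2d>\pi c$, and choose $\gamma<1$ with $2d\gamma>\pi c$.
On the slab $|x_1|<\pi c/(2\gamma)$ we have $u\le C+a|y|$, so $u-G(x_1)-\eps|y|^2$ attains a
maximum there. At that point $1\le g^{11}G''+2n\eps\le\gamma+2n\eps$ by \eqref{touch}. This is
false for small $\eps$, so $2d=\pi\sqrt{1+a^2}$.

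{\it Step 2: the lower bound.} Let $p\ne0$ be a value of $Du$ in case (i), or of $(0,D_yu)$ in
case (ii), and put $e=p/|p|$. The ray $\{te:t\ge0\}$ lies in $\Omega$. By convexity the slope of
$u$ along it tends to a limit in $[|p|,\infty]$. Moreover $|Du(te)|\le C(1+t)$. This follows
from convexity together with $u\le C(1+|x|^2)$ in case (i), and with $|u|\le C+a|y|$ for
$|x_1|\le d/2$ in case (ii).

Let $q_R$ be the point at arc length $R-1$ on the curve $t\mapsto(te,u(te))$. Then
\[
H(q_R)\ge \frac{1}{CR},\qquad \liminf_{R\to\infty}\frac{z(q_R)}R\ge\frac{|p|}{\sqrt{1+|p|^2}} .
\]
The unit geodesic ball about $q_R$ lies in $B_R$, and its volume is bounded below because
$|A|\le1$. On this ball $H\ge e^{-1}H(q_R)$ and $z\ge z(q_R)-1$. Since $|A|^2\ge H^2/n$, we get
$E(R)\ge C^{-1}R^{-2}e^{z(q_R)}$, and so $\sigma\ge|p|/\sqrt{1+|p|^2}$.

In case (ii) this gives $\sigma\ge a/\sqrt{1+a^2}$. In case (i) the divergence theorem gives
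$\int_{|x|<R}W^{-1}dx\le CR^{n-1}$, so $Du$ is unbounded and $\sigma\ge1$.

{\it Step 3: the upper bound.} By convexity $\operatorname{vol}(B_R)\le CR^n$. Hence
$E(R)\le CR^ne^R$, which proves (i).

In case (ii) fix $b>a$ and $0<\lambda<1/(1+b^2)$. For constants $\Lambda,h_0>0$ put
\[
h=z-b\sqrt{\Lambda^2+|y|^2},\qquad \Psi=e^{-\lambda h},\qquad U=\Sigma\cap\{h\ge h_0\}.
\]
Convexity in $x_1$ gives
\[
d\,|u_1|\ge u(x_1,y)-u(0,y)\ge z-a|y|\ge h+(b-a)|y| .
\]
So on $U$ we have $\nu_1\neq0$ and $|A|\le H\le d/h_0$, and $H/|\nu_1|=1/|u_1|$ tends to zero at
infinity in $U$. For a function $F$ on $\R^{n+1}$ one has
$\Delta_fF=\tr_\Sigma D^2F+\langle DF,w\rangle$. Thus $\Delta_fh\ge1-nb/\Lambda$, and also
$|\nabla h|^2\le1+b^2$. If $\Lambda$ and $h_0$ are large, then
\[
L_f\Psi\le\Big(\lambda^2(1+b^2)-\lambda+\frac{\lambda nb}{\Lambda}+\frac{d^2}{h_0^2}\Big)\Psi<0
\qquad\text{on }U.
\]

For $\eps>0$ the function $\chi=(H-\eps|\nu_1|)/\Psi$ is negative outside a compact subset of
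$U$, and $\chi\le e^{\lambda h_0}$ where $h=h_0$. It has no positive interior maximum, since at
such a point \eqref{second} would give
$0=L_f(\chi\Psi)=\Psi\Delta_f\chi+\chi L_f\Psi<0$. Letting $\eps\to0$ we obtain
$H\le e^{\lambda h_0}\Psi$ on $U$. The same bound holds off $U$ because $H\le1$. Therefore, on
$B_R$,
\[
|A|^2e^z\le He^z\le Ce^{(1-\lambda)z+\lambda b|y|}
\le C\exp\Big(R\sqrt{(1-\lambda)^2+\lambda^2b^2}\Big).
\]
Integrating, and then letting $b\to a$ and $\lambda\to1/(1+a^2)$, we find
$\limsup R^{-1}\log E(R)\le a/\sqrt{1+a^2}$. \qed

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

Below, $\varphi$ and $\zeta$ denote Lipschitz functions with compact support. The first lemma is
a weighted form of Brooks' estimate \cite{Brooks}.

\begin{lemma}\label{lem1}
Let $M$ be a complete connected Riemannian manifold and $\mu$ a measure on $M$ with continuous
density. Let $\eta$ be a bounded continuous function with $\int\eta^2d\mu>0$. Suppose that for
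some $\lambda>0$ and all $\varphi$,
\[
\lambda\int\eta^2\varphi^2\,d\mu\le\int\eta^2|\nabla\varphi|^2\,d\mu .
\]
Then $\liminf_{R\to\infty}R^{-1}\log\mu(B_R)\ge2\sqrt\lambda$.
\end{lemma}

\noindent{\bf Proof.}
Let $r$ be the distance to the center of the balls and $0<\alpha<\sqrt\lambda$. Take
$\varphi=e^{-\alpha r}\min\{1,(R-r)_+\}$. Then $|\nabla\varphi|\le\alpha\varphi$ on $B_{R-1}$ and
$|\nabla\varphi|\le Ce^{-\alpha R}$ elsewhere. Hence
\[
(\lambda-\alpha^2)\int_{B_{R-1}}\eta^2e^{-2\alpha r}d\mu\le Ce^{-2\alpha R}\mu(B_R).
\]
The left side is bounded below by a positive constant for large $R$. Now let
$\alpha\to\sqrt\lambda$. \qed

\medskip
We apply the lemma to the measures
\[
d\mu_A=|A|^2e^z\,d\mathrm{vol},\qquad d\mu_H=H^2e^z\,d\mathrm{vol}\le n\,d\mu_A .
\]
If $\mu$ has a smooth positive density $\omega$, put
$\Delta_\mu=\Delta+\nabla_{\nabla\log\omega}$. For a smooth function $F$ and $\eta=(F-t)_+$,
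$t\in\R$, integration by parts gives
\begin{equation}\label{parts}
\int|\nabla(\eta\varphi)|^2d\mu=\int\eta^2|\nabla\varphi|^2d\mu-\int\eta\varphi^2\Delta_\mu F\,d\mu .
\end{equation}

\begin{lemma}\label{lem2}
Let $\Sigma$ be a nonplanar mean convex translating soliton with $\sigma<1$. Then $H>0$ and
$|A|/H$ is bounded.
\end{lemma}

\noindent{\bf Proof.}
{\it Step 1: a divergence identity.} By \eqref{first} and the Codazzi equation,
$\dv(e^zA)=e^z(A(T)+\nabla H)=0$. Using \eqref{first} and the Codazzi equation again,
\begin{align*}
\dv\big(e^zA^2(T)\big)&=e^z\big(\langle A,\nabla_TA\rangle+H\tr A^3\big),\\
\dv\big(e^z|A|^2T\big)&=e^z\big(|A|^2+2\langle A,\nabla_TA\rangle\big).
\end{align*}
So $Y=|A|^2T-2A^2(T)$ satisfies $\dv(e^zY)=e^z(|A|^2-2H\tr A^3)$. The eigenvalues of
$|A|^2I-2A^2$ lie in $[-|A|^2,|A|^2]$, so $|Y|\le|A|^2$. Multiply the identity by $\zeta^2$ and
integrate. Since $|\tr A^3|\le|A|^3$ and
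$2|\zeta||\nabla\zeta|\le\frac12\zeta^2+2|\nabla\zeta|^2$, we get
\begin{equation}\label{hardyA}
\int\Big(\frac14-H|A|\Big)\zeta^2\,d\mu_A\le\int|\nabla\zeta|^2d\mu_A .
\end{equation}
If $H\equiv0$, then \eqref{hardyA} and Lemma \ref{lem1} with $\eta=1$ give $\sigma\ge1$. So
$H\not\equiv0$, and $H>0$ by \eqref{second} and the strong maximum principle. In particular
$|A|$ is smooth and positive.

{\it Step 2: an integral curvature estimate.} This step follows Schoen, Simon and Yau
\cite{SSY}; compare \cite[Section 10]{CM}. Since $H$ is a positive solution of $L_fH=0$, the
stability inequality
\begin{equation}\label{stab}
\int|A|^2\varphi^2e^z\le\int|\nabla\varphi|^2e^z
\end{equation}
holds. By \eqref{second},
\[
L_f|A|=K|A|,\qquad\text{where}\quad K=\frac{|\nabla A|^2-|\nabla|A||^2}{|A|^2}\ge0 .
\]
Taking $\varphi=|A|\zeta$ in \eqref{stab} and integrating by parts, we obtain
\begin{equation}\label{K}
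\int K\zeta^2d\mu_A\le\int|\nabla\zeta|^2d\mu_A .
\end{equation}

At a point, diagonalize $A$. Write $A_{ijk}=\nabla_kA_{ij}$, which is totally symmetric, and
$N=\sum_{i\ne k}A_{iik}^2$. The Cauchy--Schwarz inequality gives
$|\nabla|A||^2\le\sum_{i,k}A_{iik}^2$, and hence
$K|A|^2\ge\sum_{i\ne j}\sum_kA_{ijk}^2\ge2N$. Since
$A_{kkk}=\nabla_kH-\sum_{i\ne k}A_{iik}$ and $|\nabla H|\le|A|$,
\[
|\nabla|A||^2\le N+n\big(|\nabla H|^2+N\big)\le\Big(\frac{n+1}2K+n\Big)|A|^2 .
\]
Use \eqref{stab} with $\varphi=|A|\zeta$ once more, together with this bound and \eqref{K}:
\begin{equation}\label{L4}
\begin{split}
\int|A|^2\zeta^2d\mu_A&\le2\int|\nabla\zeta|^2d\mu_A+2\int\zeta^2|\nabla|A||^2e^z\\
&\le(n+3)\int|\nabla\zeta|^2d\mu_A+2n\int\zeta^2d\mu_A .
\end{split}
\end{equation}

{\it Step 3: the pinching.} Put $q=H/|A|$, and for $0<\delta<1/(8n)$ put
\[
\lambda_\delta=\frac{1-8n\delta}{4(1+(n+3)\delta)} .
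\]
As $\sigma<1$, we can fix $\delta$ with $2\sqrt{\lambda_\delta}>\sigma$. If $\zeta$ vanishes
where $q\ge\delta$, then $H|A|\zeta^2\le\delta|A|^2\zeta^2$, and \eqref{hardyA} and \eqref{L4}
give
\begin{equation}\label{gapA}
\lambda_\delta\int\zeta^2d\mu_A\le\int|\nabla\zeta|^2d\mu_A .
\end{equation}
On the other hand,
\[
\Delta_{\mu_A}q=\frac{|A|L_fH-HL_f|A|}{|A|^2}=-Kq\le0 .
\]
Let $\eta=(\delta-q)_+$, so that $0\le\eta\le\delta$. By \eqref{gapA} with $\zeta=\eta\varphi$
and \eqref{parts} with $F=-q$,
\[
\lambda_\delta\int\eta^2\varphi^2d\mu_A\le\int\eta^2|\nabla\varphi|^2d\mu_A .
\]
If $\eta\not\equiv0$, Lemma \ref{lem1} gives $\sigma\ge2\sqrt{\lambda_\delta}$, contrary to the
choice of $\delta$. Hence $|A|\le H/\delta$ on $\Sigma$. \qed

\begin{lemma}\label{lem3}
Let $\Sigma$ be a translating soliton with $H>0$ and $|A|/H$ bounded. If $\Sigma$ is not convex,
then $\liminf_{R\to\infty}R^{-1}\log\mu_H(B_R)\ge1$.
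\end{lemma}

\noindent{\bf Proof.}
Put $\hA=A/H$ and $\xi=\hA(T)=-\nabla\log H$. Let $\lambda_1\le\dots\le\lambda_n$ be the
eigenvalues of $\hA$. They are bounded and their sum is $1$. By \eqref{second},
\begin{equation}\label{harm}
\Delta_{\mu_H}\hA=0 .
\end{equation}
By \eqref{first}, $\dv(H^2e^zT)=H^2e^z(1-2\langle\xi,T\rangle)$. Arguing as for \eqref{hardyA},
we get
\begin{equation}\label{hardyH}
\int\Big(\frac14-|\xi|\Big)\zeta^2d\mu_H\le\int|\nabla\zeta|^2d\mu_H .
\end{equation}

Since $\lambda_1<0$ somewhere, we can fix $p\ge1$ such that the bounded smooth function
\[
F=\tr e^{-p\hA}=\sum_ie^{-p\lambda_i}
\]
has $M=\sup F>n+1$. We claim that for some $c>0$,
\begin{equation}\label{key}
\Delta_{\mu_H}F\ge c|\xi|^2\qquad\text{on }\{F>n+1\}.
\end{equation}

Let $\theta(t)=e^{-pt}$. At a diagonal matrix, the second derivative of $\tr\theta$ in a
symmetric direction $X$ is
\[
\sum_{i,j}\frac{\theta'(\lambda_i)-\theta'(\lambda_j)}{\lambda_i-\lambda_j}X_{ij}^2,
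\]
where the quotient means $\theta''(\lambda_i)$ if $\lambda_i=\lambda_j$. So \eqref{harm} gives
$\Delta_{\mu_H}F\ge c_1|\nabla\hA|^2$ with $c_1=p^2e^{-p\sup|\hA|}$.

Next, $\nabla_k\hA_{ij}=H^{-1}A_{ijk}+\hA_{ij}\xi_k$. At a point where $\hA$ is diagonal, the
Codazzi equation therefore gives
\begin{equation}\label{codazzi}
\nabla_k\hA_{ii}-\nabla_i\hA_{ki}=\lambda_i\xi_k\qquad(i\ne k).
\end{equation}
Let $\eps=p^{-1}\log(1+1/n)$. Where $F>n+1$ we have $\lambda_1\le-\eps$ and
$\lambda_n\ge1/n\ge\eps$. For each $k$ apply \eqref{codazzi} with an index
$i\in\{1,n\}$ different from $k$. This gives $\eps^2\xi_k^2\le4|\nabla\hA|^2$, and \eqref{key}
follows with $c=c_1\eps^2/(4n)$.

Now let $0<\delta<\min\{c,M-n-1\}$ and $\eta=(F-M+\delta)_+$. Then $\eta\not\equiv0$ and
$0\le\eta\le\delta$, so \eqref{key} gives
$\eta\,\Delta_{\mu_H}F\ge(c/\delta)|\xi|^2\eta^2$. By \eqref{parts} and \eqref{hardyH},
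\[
\int\eta^2|\nabla\varphi|^2d\mu_H
\ge\int\Big(\frac14-|\xi|+\frac c\delta|\xi|^2\Big)\eta^2\varphi^2d\mu_H
\ge\Big(\frac14-\frac\delta{4c}\Big)\int\eta^2\varphi^2d\mu_H .
\]
Lemma \ref{lem1} gives $\liminf R^{-1}\log\mu_H(B_R)\ge\sqrt{1-\delta/c}$. Since $c$ does not
depend on $\delta$, we may let $\delta\to0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
Suppose that $\sigma<1$. By Lemma \ref{lem2}, $H>0$ and $|A|/H$ is bounded. Since
$\mu_H(B_R)\le nE(R)$, Lemma \ref{lem3} shows that $\Sigma$ is convex. By (F1), (F2) and
Proposition \ref{prop1}(i), it is the graph of a convex function over a slab.

Conversely, for such a graph Proposition \ref{prop1}(ii) shows that $R^{-1}\log E(R)$ converges
to $\sigma=a/\sqrt{1+a^2}<1$, and that the width is
$\pi\sqrt{1+a^2}=\pi/\sqrt{1-\sigma^2}$.

Finally, $\sigma=0$ means $a=0$. Then $u$ depends only on $x_1$ and solves $u''=1+u'^2$, so
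$\Sigma$ is a grim hyperplane. Conversely, the grim hyperplane has $a=0$. \qed

\medskip
We turn to Theorem \ref{thm2}. Let $k\in\{2,3\}$ and $n=k+1$. Write points of $\R^n$ as
$x=(s,y)\in\R\times\R^k$, and put $r=|y|$. The catenoid in $\R^n$ is $\{r=r_0(s),\ s\in I\}$,
where $r_0$ is the maximal solution of
\[
r_0r_0''=(k-1)(1+r_0'^2),\qquad r_0(0)=1,\quad r_0'(0)=0 .
\]
It satisfies $1+r_0'^2=r_0^{2k-2}$. For $k=2$ we have $I=\R$ and $r_0=\cosh s$. For $k=3$ the
interval $I$ is bounded. Let $\mathcal D=\{s\in I,\ r>r_0(s)\}$ be the exterior of the catenoid.
On $\mathcal D$ define
\[
\Gamma(r)=\int_1^rt^{1-k}dt,\qquad \psi(s)=\Gamma(r_0(s)),\qquad
\rho=\Gamma(r)-\psi(s)>0,\qquad v=\log\frac r\rho .
\]
Direct computation gives
\begin{equation}\label{psi}
\psi'^2=1-r_0^{2-2k},\qquad \psi''=(k-1)r_0^{-k}.
\end{equation}
Fix $x_*=(0,y_*)$ with $|y_*|=2$. For $0<\eps<\Gamma(2)/2$ the set
$\mathcal D_\eps=\{x\in\mathcal D:\rho>\eps r\}$ contains $x_*$.

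\begin{lemma}\label{lem4}
The set $\mathcal D_\eps$ is a bounded smooth domain with strictly mean convex boundary, and
$Qv<5k^2$ on $\mathcal D$.
\end{lemma}

\noindent{\bf Proof.}
Since $\rho\le\log r$, the closure of $\mathcal D_\eps$ is a compact subset of $\mathcal D$. Put
$P(r)=\Gamma(r)-\eps r$. The defining function $h=P(r)-\psi(s)$ is concave in $(s,r)$ and
positive at $x_*$. Hence $\mathcal D_\eps$ is connected and $Dh\ne0$ on its boundary. By
\eqref{psi}, the mean curvature $\kappa=-\dv(Dh/|Dh|)$ of the boundary satisfies
\begin{align*}
|Dh|^3\kappa&=-\Big(P''+\frac{k-1}rP'\Big)\psi'^2+\Big(\psi''-\frac{k-1}rP'\Big)P'^2\\
&=\frac{(k-1)\eps}r|Dh|^2+(k-1)\big(r_0^{-k}-r^{-k}\big)P'^2>0 .
\end{align*}

For the second assertion, let $W$ and $g^{ij}$ be those of $v$. Then
\[
Qv=g^{ij}(\log r)_{ij}+\rho^{-2}g^{ij}\rho_i\rho_j-\rho^{-1}g^{ij}\rho_{ij}.
\]
The first term is at most $k-1$, because $r>1$. The second is at most $4$, because
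$\rho^{-1}D\rho=D\log r-Dv$ and both vectors on the right have length at most $1$ with respect to
$g^{ij}$.

The Hessian of $\rho$ is diagonal. Its entries are $-(k-1)r_0^{-k}$ in the $s$ direction,
$-(k-1)r^{-k}$ in the $r$ direction, and $r^{-k}$ in the other $k-1$ directions. Therefore
\[
-g^{ij}\rho_{ij}=(k-1)\frac{r_0^{-k}+(r_0^{-k}-r^{-k})v_r^2}{W^2}
\le(k-1)\big(W^{-2}+r_0^{-k}-r^{-k}\big).
\]
For $j\ge k$ we have $r_0^{-j}-r^{-j}=j\int_{r_0}^rt^{-j-1}dt\le j\rho$. In particular
\[
r_0^{-k}-r^{-k}\le k\rho,\qquad |D\rho|^2=1-\big(r_0^{2-2k}-r^{2-2k}\big)\ge1-(2k-2)\rho .
\]
If $\rho\le1/(4k)$, then $|D\rho|\ge1/2$, so $\rho^{-1}\le2(|Dv|+1)\le4W$. Thus
$\rho^{-1}\le4kW^2$ at every point, and the third term is at most $5k(k-1)$. Altogether
$Qv\le5k^2-4k+3<5k^2$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
We take a limit of solutions of Dirichlet problems, as in the constructions of \cite{Wang,HIMW}.

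{\it Step 1: the approximating graphs.} Let $V=5k^2$. The problem
\[
Qu_\eps=V\ \text{ in }\mathcal D_\eps,\qquad u_\eps=0\ \text{ on }\partial\mathcal D_\eps
\]
has a smooth solution. By the Leray--Schauder theory \cite[Theorem 13.8]{GT}, it suffices to
bound in $C^1$ the solutions of $Qu=\tau V$, $0\le\tau\le1$, with zero boundary values. Such a
solution is nonpositive, and it lies above a fixed translate of the bowl soliton of speed $V$.
By strict mean convexity, a large multiple of
$-\operatorname{dist}(\cdot,\partial\mathcal D_\eps)$ is a lower barrier in a collar of the
boundary. Finally $|Du|$ is maximal on the boundary, since each directional derivative of $u$
solves a linear elliptic equation with no term of order zero.

The solution is unique by the comparison principle, so it is invariant under rotations of $y$.
On $\partial\mathcal D_\eps$ we have $v=-\log\eps$. By Lemma \ref{lem4} and comparison,
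$u_\eps\le v+\log\eps$. Hence
\[
u_\eps(x_*)\to-\infty\qquad\text{as }\eps\to0 .
\]
Let $\Sigma_\eps$ be the graph of $\tilde u(x)=V\big(u_\eps(x/V)-u_\eps(x_*)\big)$. Then
$Q\tilde u=1$, the point $o=(Vx_*,0)$ lies on $\Sigma_\eps$, and $\partial\Sigma_\eps$ lies at a
height which tends to $+\infty$.

{\it Step 2: the limit.} Consider a cylinder $Z=\{|x-x^0|<t,\ |z-z^0|<t\}$ with $z^0+t$ less
than the height of $\partial\Sigma_\eps$. Let $0\le\chi\le1$ be equal to $1$ for $|x-x^0|\le t$
and to $0$ for $|x-x^0|\ge2t$, with $|D\chi|\le1/t$. Test the equation
$\dv(D\tilde u/W)=1/W$ with $\chi\min\{2t,(z^0+t-\tilde u)_+\}$. This bounds the integral of
$|D\tilde u|^2/W$ over the projection of $\Sigma_\eps\cap Z$ by $Ct^n(1+t)$. Since
$W\le1+|D\tilde u|^2/W$,
\begin{equation}\label{area}
\operatorname{vol}(\Sigma_\eps\cap Z)\le C_nt^n(1+t).
\end{equation}

The graphs $\Sigma_\eps$ are minimal for Ilmanen's metric $e^{2z/n}\delta_{ij}$ \cite{Ilm}, and
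they are stable because $H>0$. Stable minimal hypersurfaces of dimension $n\le5$ with local area
bounds satisfy interior curvature estimates \cite[Theorem 3]{SSY}. So the curvatures of the
$\Sigma_\eps$ are bounded on compact sets, uniformly as $\eps\to0$. Along a sequence $\eps\to0$,
the pointed immersions $(\Sigma_\eps,o)$ converge smoothly to a complete connected translating
soliton $\Sigma$. It has $H\ge0$, lies in $V\overline{\mathcal D}\times\R$, and is invariant
under rotations of $y$. It also satisfies \eqref{area}, and with the local curvature bounds this
makes it proper.

{\it Step 3: the limit is a nonconvex graph.} Suppose that $H\equiv0$. Then $w$ is tangent to
$\Sigma$. After scaling by $1/V$, a horizontal section of $\Sigma$ is a complete minimal
hypersurface of revolution in $\overline{\mathcal D}$ through $x_*$. It avoids the axis, so it is
a catenoid
\[
r=\ell\,r_0\big((s-s_0)/\ell\big),\qquad \ell>0 .
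\]
Its neck lies in $\overline{\mathcal D}$, so $\ell\ge r_0(s_0)\ge1$. Its ends lie in
$\overline{\mathcal D}$, so $\ell\le1$: compare the growth of the two profiles if $k=2$, and the
lengths of their intervals of definition if $k=3$. Hence $\ell=1$ and $s_0=0$. But this catenoid
does not contain $x_*$, a contradiction.

By the strong maximum principle $H>0$, so the vertical projection of $\Sigma$ is a local
diffeomorphism. It is injective. Otherwise two disjoint open subsets of $\Sigma$ would project
onto the same ball, and the corresponding subsets of $\Sigma_\eps$ would have overlapping
projections for small $\eps$. Thus $\Sigma$ is a properly embedded graph over a domain contained
in $V\mathcal D$. This domain contains $\pm Vx_*$ but not the origin, so it is not convex. By
(F1), $\Sigma$ is not convex.

{\it Step 4: the growth rate.} For $n=3$ take the soliton with $k=2$. For $n\ge4$ take the
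product of the soliton with $k=3$ and $\R^{n-4}$, which lies in a slab because $I$ is bounded. In
each case Theorem \ref{thm1} gives $\sigma\ge1$. On the other hand, \eqref{stab} with a linear
cutoff gives
\[
E(R)\le\int_{B_{R+1}}e^z\le e^{R+1}\operatorname{vol}(B_{R+1})
\]
for balls centered at $o$, and the volume grows polynomially by \eqref{area}. Hence
$R^{-1}\log E(R)\to1$. \qed

\begin{remark}
The same identities answer the Problem in \cite{TZ}, provided tilted grim hyperplanes are
included: {\it a translating soliton with scalar curvature $S\ge0$ has $S>0$ everywhere, unless
it is a hyperplane or one of the solitons \eqref{tilted}.}

Indeed, $S=H^2-|A|^2\ge0$ gives $|\nabla H|\le|A|\le|H|$, so $H$ vanishes everywhere or nowhere.
In the first case $A=0$. In the second we may assume $H>0$. Then $|\hA|\le1$, and
$\Delta_{\mu_H}|\hA|^2=2|\nabla\hA|^2$ by \eqref{harm}. If $S$ vanishes at a point, the strong
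maximum principle gives $\nabla\hA=0$. If $\hA$ had two nonzero eigenvalues, \eqref{codazzi}
would make $H$ constant, contradicting $L_fH=0$. So $A$ has rank one and $\Sigma$ is flat. By
\cite{HN} it is a cylinder over a curve, hence of the form \eqref{tilted}.
\end{remark}

\end{document}
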